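\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\dimH}{\dim_{\rm Haus}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\idist}[1]{\langle #1\rangle}

\title{An exact formula for the Hausdorff dimension in inhomogeneous
Diophantine approximation over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

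\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $m\times n$ matrix over a completion of a global function
field. Kim, Lim and Paulin bounded the Hausdorff dimension of the set
$\Bad_A(\epsilon)$ of its $\epsilon$-badly approximable targets. We compute
this dimension for every $A$ and every $\epsilon$. It is the growth rate of
an explicit determinant whose entries count solutions of homogeneous
inequalities. With weights, the formula holds for every $A$ in the weighted
distance. For the standard distance and unequal weights, we prove a formula
of Falconer type for almost every $A$, and show that it fails for some $A$.
We deduce a lower bound for the dimension which is attained over
$\bF_q(Z)$, and the true order of the codimension as $\epsilon\to0$. We also
show that if $A$ is singular on average, then each set $\Bad_A(\epsilon)$
is either countable or of full dimension.
\end{abstract}

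\section{Introduction}

Given a real $m\times n$ matrix $A$, inhomogeneous Diophantine approximation
asks how fast the points $A\bx$, for $\bx\in\bZ^n$, can approach a target
$b$ modulo $\bZ^m$. The target is $\epsilon$-badly approximable if
\[
\liminf_{\|\bx\|\to\infty}\;\|\bx\|^n\,
\operatorname{dist}(A\bx-b,\bZ^m)^m\geq\epsilon\;.
\]
For almost every $A$, these targets form a set of Hausdorff dimension less
than $m$ \cite{LSS}. The dimension equals $m$ for some $\epsilon$ exactly
when $A$ is singular on average, by \cite{BKLR} if $m=n=1$ and by \cite{KKL}
in general. For the other matrices, \cite{KKL} bounds the codimension from
below by $c(A)\,\epsilon/\ln(1/\epsilon)$. Koivusalo and Ward \cite{KW}
recently obtained a bound without the logarithm, for the packing dimension,
under a Diophantine condition on $A$.

Our aim is to replace such estimates by an equality when the real field is
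replaced by a completion of a function field. We adopt the setting of
\cite{KLP}.

\medskip
Let $K$ be a global function field of genus $g$ with field of constants
$\bF_q$, and let $v$ be a place of $K$. We write $K_v$ for the completion,
$q_v$ for the order of the residue field, $|x|=q_v^{-v(x)}$, and $R_v$ for
the ring of elements of $K$ having no pole outside $v$. The basic example is
$K=\bF_q(Z)$ with $v=\infty$, where $R_v=\bF_q[Z]$.

Fix positive integer weights $\br=(r_1,\dots,r_m)$ and $\bs=(s_1,\dots,s_n)$
with the same sum $|\br|$. After permuting coordinates, we assume that
$r_1\leq\dots\leq r_m$. For $\theta\in K_v^m$ and $\bx\in K_v^n$, put
\[
\|\theta\|_\br=\max_a|\theta_a|^{1/r_a},\qquad
\|\bx\|_\bs=\max_b|x_b|^{1/s_b},\qquad
\idist{\theta}_\br=\min_{\mathbf p\in R_v^m}\|\theta-\mathbf p\|_\br\;.
\]
For $A\in\cM_{m,n}(K_v)$ and $\epsilon>0$, the set under study is
\[
\Bad_A(\epsilon)=\Big\{\theta\in K_v^m:
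\liminf_{\bx\in R_v^n,\ \|\bx\|_\bs\to\infty}
\|\bx\|_\bs\,\idist{A\bx-\theta}_\br\geq\epsilon\Big\}\;.
\]
We denote by $\dimH$ the Hausdorff dimension for the supremum norm
$\|\cdot\|$, and by $\dim_\br$ the one for the ultrametric distance
$\|\theta-\theta'\|_\br$. If all the $r_a$ are equal, as in the unweighted
case $\br=(n,\dots,n)$, $\bs=(m,\dots,m)$, then $\dimH=\dim_\br/r_1$.

Let $L$ be the least common multiple of all the weights and let
$\tau=q_v^{1/L}$. The nonzero values of $\|\cdot\|_\br$ and $\|\cdot\|_\bs$
lie in $\tau^\bZ$. The {\it escape of mass} of $A$ is
\[
\eta_A=\inf_{c\geq0}\;\liminf_{N\to\infty}\frac1N
\card\{1\leq i\leq N:\lambda_i\leq\tau^{-c}\}\;,
\]
where $\lambda_i=\min_{\bx\in R_v^n-\{0\}}
\max\{\tau^i\idist{A\bx}_\br,\,\tau^{-i}\|\bx\|_\bs\}$. The matrix $A$ is
{\it singular on average} if $\eta_A=1$.

Over $\bF_q(Z)$ and without weights, Bugeaud and Zhang \cite{BZ} proved that
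$\dimH\Bad_A(\epsilon)$ tends to $m$ as $\epsilon\to0$. They also gave a
sufficient condition for it to equal $m$ for small $\epsilon$, which is
necessary when $m=n=1$. In general, Kim, Lim and Paulin
\cite[Theo.~1.1 and 1.2]{KLP} proved that the dimension is $m$ for some
$\epsilon$ if and only if $A$ is singular on average, and that otherwise
\begin{equation}\label{eq:KLP}
\dimH\Bad_A(\epsilon)\leq m-c(A)\,\frac{\epsilon^{|\br|}}{\ln(1/\epsilon)}\;.
\end{equation}

\medskip
To state our formula, let $\bT=K_v^m/R_v^m$. For integers $i,j\geq0$, let
$\delta_i=\epsilon\,\tau^{-i}$, let $\beta_i$ be the index in $\bT$ of the
subgroup $B_i=\{\theta:\idist{\theta}_\br<\delta_i\}$, and let
$\omega_j=\card\{\bx\in R_v^n:\|\bx\|_\bs\leq\tau^j\}$. These two numbers do
not depend on $A$, and Equation \eqref{eq:explicit} gives their values. The
matrix enters only through the homogeneous counts
\[
\sigma_{ij}=\card\{\bx\in R_v^n:\|\bx\|_\bs\leq\tau^j,\
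\idist{A\bx}_\br<\delta_i\},\qquad
\nu_{ij}=\frac{\beta_i\,\sigma_{ij}}{\omega_j}\;.
\]
For $0\leq T\leq N$, define
\begin{equation}\label{eq:det}
p_{T,N}=\frac{\det\big(\nu_{ij}\,\one_{i\leq j}-1\big)_{T\leq i,j\leq N}}
{\nu_{TT}\cdots\nu_{NN}}\;.
\end{equation}
We call $\epsilon$ {\it admissible} for $A$ if $\nu_{ii}>1$ for all large
$i$. Every
\[
\epsilon\leq\epsilon_0=q^{(g-1)(m+n)/|\br|}
\]
is admissible for every $A$, see Equation \eqref{eq:ratio}.

\begin{theo}\label{theo:exact}
Let $A\in\cM_{m,n}(K_v)$ and $\epsilon>0$. If $\epsilon$ is not admissible,
then $\Bad_A(\epsilon)$ is countable. If $\epsilon$ is admissible, then for
$T$ large enough the numbers $p_{T,N}$ are positive, the number
\[
\gamma_A(\epsilon)=\limsup_{N\to\infty}\frac{-\log_\tau p_{T,N}}{N}
\]
does not depend on $T$, and
\[
\dim_\br\Bad_A(\epsilon)=|\br|-\gamma_A(\epsilon)\;.
\]
In particular, $\dimH\Bad_A(\epsilon)=m-\gamma_A(\epsilon)/r_1$ when
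$r_1=\dots=r_m$.
\end{theo}

For instance, let $\xi\in\bF_q((Z^{-1}))$ be irrational, with convergents
$P_u/Q_u$, and take both weights equal to $1$. We check in Section
\ref{subsec:dimone} that the formula gives
\begin{equation}\label{eq:dimone}
\dimH\Bad_\xi(q^{-2})=1-\Big(\log_q\frac q{q-1}\Big)\,
\limsup_{u\to\infty}\frac{u}{\deg Q_u}\;.
\end{equation}

For unequal weights, $\Bad_A(\epsilon)$ behaves in the standard norm like a
self-affine set. Let $\Phi:[0,m]\to[0,|\br|]$ be the increasing homeomorphism
given by $\Phi(\alpha)=r_1+\dots+r_a+(\alpha-a)r_{a+1}$ for
$a\leq\alpha\leq a+1$.

\begin{theo}\label{theo:standard}
\begin{enumerate}[label=(\arabic*)]
\item For every $A$ and every admissible $\epsilon$,
\[
m-\frac{\gamma_A(\epsilon)}{r_1}\leq\dimH\Bad_A(\epsilon)\leq
\Phi^{-1}\big(|\br|-\gamma_A(\epsilon)\big)\leq
m-\frac{\gamma_A(\epsilon)}{r_m}\;.
\]
\item Fix arbitrarily the rows of $A$ that have the largest weight $r_m$. For
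Haar-almost every choice of the other rows, and for every admissible
$\epsilon$,
\[
\dimH\Bad_A(\epsilon)=\Phi^{-1}\big(|\br|-\gamma_A(\epsilon)\big)\;.
\]
\item The last equality fails for some $2\times2$ matrix over
$\bF_2((Z^{-1}))$, with $\br=\bs=(2,3)$ and $\epsilon=2^{-5/6}$.
\end{enumerate}
\end{theo}

We next compare $\gamma_A(\epsilon)$ with the escape of mass. For
$\epsilon\leq\epsilon_0$, let $p^*_{T,N}$ and $\gamma^*(\epsilon)$ be defined
as above, with $\nu_{ij}$ replaced by
\[
\nu^*_{ij}=\max\{1,\beta_i/\omega_j\}\;.
\]
Thus $\gamma^*(\epsilon)$ does not depend on $A$. It is the entropy loss of an
explicit subshift of finite type, see Section \ref{subsec:lower}. Let also
\[
\Theta(\epsilon)=\sum_{i=j+1}^{j+L}\frac{\omega_i-\omega_{i-1}}{\beta_i}\;,
\]
which does not depend on $j$ when $j$ is large. It lies between two positive
constant multiples of $\epsilon^{|\br|}$.

\begin{theo}\label{theo:escape}
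\begin{enumerate}[label=(\arabic*)]
\item For every $A$ and every $\epsilon\leq\epsilon_0$, we have
$\gamma_A(\epsilon)\leq(1-\eta_A)\,\gamma^*(\epsilon)$.
\item If $K=\bF_q(Z)$ and $v=\infty$, then for all weights there is a matrix
$A$ such that $\gamma_A(\epsilon)=\gamma^*(\epsilon)$ for every
$\epsilon\leq\epsilon_0$.
\item For every $A$, as $\epsilon\to0$, we have
$\gamma_A(\epsilon)=\big(1-\eta_A+o(1)\big)\,\Theta(\epsilon)/\ln q_v$.
\end{enumerate}
\end{theo}

Assertion (3) is of the same kind as the expansions of Hensley \cite{Hensley}
and Simmons \cite{Simmons} in the real homogeneous problem. Both main
theorems of \cite{KLP} follow in a sharper form.

\begin{coro}\label{coro:main}
\begin{enumerate}[label=(\arabic*)]
\item If $A$ is singular on average, then for every $\epsilon>0$ the set
$\Bad_A(\epsilon)$ is either countable or of Hausdorff dimension $m$. The
second case holds whenever $\epsilon\leq\epsilon_0$.
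\item Otherwise $\dimH\Bad_A(\epsilon)<m$ for every $\epsilon>0$. There are
$c_1,c_2>0$, independent of $A$, such that for $\epsilon$ small enough
(depending on $A$),
\[
c_1(1-\eta_A)\,\epsilon^{|\br|}\leq m-\dimH\Bad_A(\epsilon)\leq
c_2(1-\eta_A)\,\epsilon^{|\br|}\;.
\]
\end{enumerate}
\end{coro}

So the logarithm in Equation \eqref{eq:KLP} can be removed, and the exponent
$|\br|$ is optimal for every matrix that is not singular on average.

\medskip
The proofs do not use the entropy method of \cite{LSS,KKL,KLP}. They start
from the fact that the balls $B_i$ and the initial pieces of the orbit
$AR_v^n$ form two filtrations of the $\bF_q$-vector space $\bT$. Two
filtrations always have a common adapted basis. In dimension one, the
Ostrowski expansion used in \cite{BZ} provides such a basis. Each basis vector
determines an interval of integers, and a target is badly approximable
essentially when the intervals of its nonzero coordinates cover all large
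integers. This is a random covering problem.

As in the random cutouts of Mandelbrot \cite{Mandelbrot} and
Fitzsimmons--Fristedt--Shepp \cite{FFS}, the uncovered points form a renewal
process, and this leads to the determinant \eqref{eq:det}. Real analogues of
the numbers $1/\nu_{ij}$ appear in the zero--one law of Kim and Neckrasov
\cite{KN}, where they control Lebesgue measures and overlaps. Theorem
\ref{theo:standard} (2) follows Falconer's energy method for self-affine sets
\cite{Falconer88}. The required randomness comes here from integral row
operations on $A$. The example in (3) is a Bedford--McMullen carpet
\cite{McMullen}.

Section \ref{sec:background} collects counting facts and rewrites
$\Bad_A(\epsilon)$ in terms of subgroups of $\bT$. Section \ref{sec:covering}
solves the covering problem and proves Theorem \ref{theo:exact}. Theorem
\ref{theo:standard} is proved in Section \ref{sec:standard}, and Theorem
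\ref{theo:escape} and its corollary in Section \ref{sec:escape}.

One case is not settled here. When the $r_a$ are unequal and $A$ lies in the
null set excluded in Theorem \ref{theo:standard} (2), we determine $\dim_\br$
but only bound $\dimH$.

\section{Background material}\label{sec:background}

Unless indicated otherwise, the constants implied by $\ll$, $\asymp$ and
$O(\cdot)$ depend only on $K$, $v$, $\br$ and $\bs$. Intervals of indices are
intervals of integers.

\subsection{On global function fields}

We use three standard facts, see \cite{Rosen} and \cite[\S 14.2]{BPP}. Every
nonzero $f\in R_v$ satisfies $|f|\geq1$. The quotient $K_v/R_v$ has volume
$q^{g-1}$ when the closed unit ball has volume $1$. By the Riemann--Roch
theorem, $\card\{f\in R_v:|f|\leq q_v^l\}=q^{1-g}q_v^l$ for all integers
$l\geq2g$. In particular,
\begin{equation}\label{eq:count}
\card\{f\in R_v:|f|\leq Y\}\asymp Y\qquad(Y\geq1)\;.
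\end{equation}
Let $i_0$ be the least integer $i\geq2gL$ such that $\delta_i\leq1$. For
$i\geq i_0$, we may identify $B_i$ with the box
$\{\theta\in K_v^m:\forall a,\ |\theta_a|<\delta_i^{r_a}\}$, and we get
\begin{equation}\label{eq:explicit}
\beta_i=q^{(g-1)m}\prod_{a=1}^m q_v^{\lfloor-r_a\log_{q_v}\delta_i\rfloor+1},
\qquad
\omega_i=q^{(1-g)n}\prod_{b=1}^n q_v^{\lfloor s_bi/L\rfloor}\;.
\end{equation}
Hence, for $i\geq i_0$,
\begin{equation}\label{eq:ratio}
\beta_i\asymp\delta_i^{-|\br|},\qquad\omega_i\asymp\tau^{|\br|i},\qquad
\nu_{ii}\geq\beta_i/\omega_i>(\epsilon_0/\epsilon)^{|\br|}\;.
\end{equation}
Moreover, both $\beta_i$ and $\omega_i$ are multiplied by $q_v^{|\br|}$ when
$i$ is replaced by $i+L$. So $\Theta(\epsilon)$ is well defined,
$\Theta(\epsilon)\asymp\epsilon^{|\br|}$, and $\nu^*_{i+L,j+L}=\nu^*_{ij}$ for
$i,j\geq i_0$.

We have $\tau^{-1}\leq\lambda_{i+1}/\lambda_i\leq\tau$, so $\eta_A$ can
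equally be computed along the multiples of $L$. For integers $c,\ell\geq0$,
the inequality $\lambda_{(\ell+c)L}\leq q_v^{-c}$ says that the system
$\idist{A\bx}_\br\leq q_v^{-2c-\ell}$, $\|\bx\|_\bs\leq q_v^\ell$ has a
nonzero solution. Our definition of singularity on average therefore agrees
with that of \cite{KLP}.

\subsection{Two filtrations of the torus}

The projection $K_v^m\to\bT$ is a local isometry for both distances, and
$\Bad_A(\epsilon)$ is $R_v^m$-invariant. We therefore work in $\bT$, with its
Haar probability measure $\bP$. The $B_i$ form a decreasing sequence of open
$\bF_q$-subspaces of $\bT$. The sets
\[
O_j=\{A\bx\bmod R_v^m:\bx\in R_v^n,\ \|\bx\|_\bs\leq\tau^j\}
\]
form an increasing sequence of finite $\bF_q$-subspaces. The linear map
$\bx\mapsto A\bx$ from $\{\bx\in R_v^n:\|\bx\|_\bs\leq\tau^j\}$ to $\bT/B_i$
has a kernel of order $\sigma_{ij}$. Thus
\begin{equation}\label{eq:index}
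\nu_{ij}=[\,\bT:B_i+O_j\,]\;.
\end{equation}
Define
\[
H_i=B_i+O_i,\qquad S_{T,N}=\bT-\bigcup_{T\leq i\leq N}H_i,\qquad
S_T=\bigcap_{N\geq T}S_{T,N}\;.
\]
All these objects, as well as $\Bad_A(\epsilon)$, are unchanged if $\epsilon$
is rounded up to an element of $\tau^\bZ$.

\begin{lemm}\label{lem:liminf}
The set $\Bad_A(\epsilon)$ contains $\bigcup_TS_T$, and differs from it by a
countable set.
\end{lemm}

\dem If $\theta\in S_T$ and $\|\bx\|_\bs=\tau^i$ with $i\geq T$, then
$\idist{A\bx-\theta}_\br\geq\delta_i$. This proves the inclusion.

Now let $\theta\in\Bad_A(\epsilon)$. The products
$\|\bx\|_\bs\idist{A\bx-\theta}_\br$ lie in $\tau^\bZ\cup\{0\}$, so they are
less than $\epsilon$ for only finitely many $\bx$. Whenever $\theta\in H_i$,
one of these $\bx$ satisfies $\idist{A\bx-\theta}_\br<\delta_i$. If this
happens for infinitely many $i$, then $\theta$ lies in the countable set
$\bigcup_jO_j$. \cqfd

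\subsection{Hausdorff dimension with weights}

\begin{lemm}\label{lem:compare}
For every nonempty $X\subset\bT$, we have
\[
m-\frac{|\br|-\dim_\br X}{r_1}\leq\dimH X\leq\Phi^{-1}(\dim_\br X)
\leq m-\frac{|\br|-\dim_\br X}{r_m}\;.
\]
\end{lemm}

\dem A standard ball of small radius $\delta$ is covered by
$O(\delta^{m-|\br|/r_1})$ weighted balls of radius $\delta^{1/r_1}$. Hence
$\dim_\br X\leq|\br|-r_1(m-\alpha)$ for every $\alpha>\dimH X$, which is the
first inequality.

Let $a\leq\alpha\leq a+1$. A weighted ball of small radius $\delta$ is covered
by $O(\prod_{b\leq a}\delta^{r_b-r_{a+1}})$ standard balls of radius
$\delta^{r_{a+1}}$. The $\alpha$-th powers of their radii sum to
$O(\delta^{\Phi(\alpha)})$, which gives the second inequality. The third holds
because the slopes of $\Phi$ are at most $r_m$. \cqfd

\section{The exact dimension formula}\label{sec:covering}

\subsection{Adapted coordinates}

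A {\it system of bars} is a countable set $E$ with maps
$e\mapsto e^-\in\bZ_{\geq0}$ and $e\mapsto e^+\in\bZ_{\geq-1}\cup\{\infty\}$,
such that $\{e:e^-\leq i\}$ is finite for every $i$. The {\it bar} of $e$ is
the interval $[e^-,e^+]$, which may be empty. Give $\bF_q^E$ the uniform
product measure. A bar is {\it active} if the corresponding coordinate is
nonzero, so the bars are active independently, each with probability $1-1/q$.
An integer is {\it covered} if it lies in an active bar. The {\it rank
function} of the system is
\[
(i,j)\mapsto q^{\card\{e\,:\ e^-\leq i,\ e^+\geq j\}}\;.
\]

\begin{prop}\label{prop:bars}
There are a system of bars $E$ and an isomorphism $\theta\mapsto(e(\theta))_e$
of compact $\bF_q$-vector spaces from $\bT$ to $\bF_q^E$ such that, for all
$i,j\geq0$,
\[
B_i=\bigcap_{e^-\leq i}\ker e,\qquad O_j=\bigcap_{e^+\geq j}\ker e\;.
\]
Its rank function is $(\nu_{ij})$, and $\theta\notin H_i$ if and only if $i$
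is covered.
\end{prop}

\dem Let $V$ be the space of continuous $\bF_q$-linear forms on $\bT$. Let
$F_i$ and $G_j$ be the annihilators of $B_i$ and $O_j$ in $V$, with $F_{-1}=0$
and $G_{-1}=V$. The $F_i$ are finite dimensional and increase to $V$, while
the $G_j$ decrease.

Fix $i\geq0$. The spaces $F_i\cap G_j$ are constant for $j$ large, and their
images in $F_i/F_{i-1}$ form a chain. Choose a basis of $F_i/F_{i-1}$ adapted
to this chain. For each basis vector, let $j\leq\infty$ be the largest index
such that it lies in the image of $F_i\cap G_j$, where
$G_\infty=\bigcap_jG_j$. Lift it to an element $e$ of $F_i\cap G_j$, and put
$e^-=i$ and $e^+=j$. Let $E$ be the set of all these lifts, as $i$ varies.

The image of $F_i\cap G_j$ in $F_i/F_{i-1}$ is
$(F_i\cap G_j)/(F_{i-1}\cap G_j)$. By induction on $i$, the set
$\{e:e^-\leq i,\ e^+\geq j\}$ is therefore a basis of $F_i\cap G_j$ for every
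$j\geq-1$. It follows that $E$ is a basis of $V$ and that $\{e:e^+\geq j\}$ is
a basis of $G_j$. Duality gives the isomorphism and the two formulas. Finally,
$F_i\cap G_j$ is the annihilator of $B_i+O_j$, which with Equation
\eqref{eq:index} gives the last sentence. \cqfd

\subsection{The covering probability}

\begin{prop}\label{prop:renewal}
\begin{enumerate}[label=(\arabic*)]
\item In a system of bars with rank function $(\nu_{ij})$, the probability
that all of $[T,N]$ is covered is the number $p_{T,N}$ of Equation
\eqref{eq:det}. In particular, $\bP(S_{T,N})=p_{T,N}$.
\item If a second system has a rank function with $\nu'_{ij}\leq\nu_{ij}$ for
$T\leq i\leq j\leq N$, then its covering probability $p'_{T,N}$ is at most
$p_{T,N}$.
\end{enumerate}
\end{prop}

\dem Let $f_i$ be the probability that $i$ is the first uncovered point of
$[T,N]$. This event depends only on the coordinates with $e^-\leq i$, and it
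forces all the bars containing $i$ to be inactive. Let $j\geq i$. A bar
containing $j$ either contains $i$ or has $e^->i$, and there are
$\log_q(\nu_{jj}/\nu_{ij})$ bars of the second kind. Given the event, $j$ is
thus uncovered with probability $\nu_{ij}/\nu_{jj}$. Since $j$ is uncovered
with probability $1/\nu_{jj}$, we obtain
\[
\sum_{i=T}^jf_i\,\nu_{ij}=1\qquad(T\leq j\leq N)\;.
\]
Symmetrically, if $g_j$ is the probability that $j$ is the last uncovered
point of $[T,N]$, then $\sum_{j=i}^N\nu_{ij}\,g_j=1$.

Let $\bm\nu$ be the upper triangular matrix
$(\nu_{ij}\one_{i\leq j})_{T\leq i,j\leq N}$ and let $\mathbf u$ be the column
of ones. View $f$ as a row and $g$ as a column. The two identities read
$f\bm\nu={}^t\mathbf u$ and $\bm\nu g=\mathbf u$. The covering probability is
\[
1-f\mathbf u=1-{}^t\mathbf u\,\bm\nu^{-1}\mathbf u
=\frac{\det(\bm\nu-\mathbf u\,{}^t\mathbf u)}{\det\bm\nu}\;,
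\]
which proves (1). It also equals $1-{}^t\mathbf u\,g$. Marking the second
system with primes, we get
\[
p_{T,N}-p'_{T,N}=f'\mathbf u-{}^t\mathbf u\,g=f'(\bm\nu-\bm\nu')\,g\geq0\;,
\]
because $f'$ and $g$ have nonnegative entries. \cqfd

Harris's inequality \cite{Harris} states that two increasing events in
finitely many independent Bernoulli variables are nonnegatively correlated.
Covering an interval is such an event. So in any system of bars,
\begin{equation}\label{eq:harris}
p_{T,N}\geq p_{T,t}\;p_{t+1,N}\qquad(T\leq t<N)\;.
\end{equation}
The next lemma bounds correlations in the other direction. Its constant does
not depend on the lengths of the bars, which is why no hypothesis on $A$ is
needed.

\begin{lemm}\label{lem:decouple}
Let $T\leq t<N$ and let $F\geq0$ be a Borel function on $\bT$.
\begin{enumerate}[label=(\arabic*)]
\item If $F$ is $O_{t+1}$-invariant, then
$\int_{S_{T,t}}F\,d\bP\leq2\,p_{T,t}\int F\,d\bP$.
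\item If $F$ is $B_t$-invariant, then
$\int_{S_{t+1,N}}F\,d\bP\leq2\,p_{t+1,N}\int F\,d\bP$.
\end{enumerate}
\end{lemm}

\dem (1) The function $F$ depends only on the coordinates in
$E'=\{e:e^+>t\}$. The bars of $E'$ meet $[T,t]$ in terminal segments, which
are nested. If these segments are all empty, then $F$ and $S_{T,t}$ are
independent. Otherwise let $e_0\in E'$ give the longest one.

The conditional probability of $S_{T,t}$, given the coordinates in $E'$, is
largest when $e_0$ is active. In that case it does not depend on the other
coordinates in $E'$. It is therefore always at most
\[
\bP(S_{T,t}\mid e_0\text{ is active})\leq\frac q{q-1}\,p_{T,t}
\leq2\,p_{T,t}\;.
\]

(2) Use the same argument with $E'=\{e:e^-\leq t\}$, whose bars meet
$[t+1,N]$ in initial segments. \cqfd

\subsection{Proof of Theorem \ref{theo:exact}}

If $\epsilon$ is not admissible, then $H_i=\bT$ for infinitely many $i$. Every
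$S_T$ is then empty, and $\Bad_A(\epsilon)$ is countable by Lemma
\ref{lem:liminf}.

Assume now that $T\geq i_0$ and that $\nu_{ii}>1$ for all $i\geq T$. Equation
\eqref{eq:harris} gives $p_{T,N}\geq\prod_{i=T}^N(1-1/\nu_{ii})>0$. For
$T<T'\leq N$, it also gives $p_{T,T'-1}\,p_{T',N}\leq p_{T,N}\leq p_{T',N}$,
so $\gamma_A(\epsilon)$ does not depend on $T$. By Equation \eqref{eq:ratio},
\begin{equation}\label{eq:liminf}
\liminf_{N\to\infty}\frac{\ln(\beta_N\,p_{T,N})}{-\ln\delta_N}
=|\br|-\gamma_A(\epsilon)\;.
\end{equation}
The set $S_{T,N}$ is a union of $\beta_Np_{T,N}$ cosets of $B_N$, which are
weighted balls of radius $\delta_N$. Hence
$\dim_\br S_T\leq|\br|-\gamma_A(\epsilon)$.

For the converse, let $\mu_N=\bP(\,\cdot\mid S_{T,N})$. Let $C$ be a coset of
$B_t$, with $T\leq t<N$. By Lemma \ref{lem:decouple} (2) and Equation
\eqref{eq:harris},
\begin{equation}\label{eq:frostman}
\mu_N(C)\leq\frac{\bP(C\cap S_{t+1,N})}{p_{T,t}\;p_{t+1,N}}
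\leq\frac{2}{\beta_t\;p_{T,t}}\;.
\end{equation}
Any weak-star limit point $\mu$ of $(\mu_N)$ is a probability measure on the
compact set $S_T$. It satisfies the same bound, since $C$ is open and closed.
Let $h<|\br|-\gamma_A(\epsilon)$. By Equation \eqref{eq:liminf}, we have
$\mu(C)\leq2\delta_t^h$ for $t$ large. As $\delta_t/\delta_{t+1}=\tau$, the
mass distribution principle \cite[Chap.~4]{Falconer14} gives
$\dim_\br S_T\geq h$. We conclude by Lemma \ref{lem:liminf}. \cqfd

\subsection{The case of dimension one}\label{subsec:dimone}

Let $K=\bF_q(Z)$, $v=\infty$, $m=n=r_1=s_1=1$ and $\epsilon=q^{-k}$ with
$k\geq1$. Then $\beta_i=q^{i+k}$ and $\omega_j=q^{j+1}$. Let $\xi$ be
irrational and put $d_u=\deg Q_u$, so that $|Q_u\xi-P_u|=q^{-d_{u+1}}$.

The polynomials $Z^lQ_u$ with $0\leq l<d_{u+1}-d_u$ form a basis of
$\bF_q[Z]$. Their degrees $d_u+l$ are pairwise distinct, and so are the
distances $\idist{\xi Z^lQ_u}_\br=q^{l-d_{u+1}}$. By the ultrametric property,
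\[
\log_q\sigma_{ij}=\card\{(u,l):0\leq l<d_{u+1}-d_u,\ \ d_u+l\leq j,\ \
d_{u+1}-l>i+k\}\;.
\]
Take $i=d_u-1$ with $u\geq1$. For $k=1$ we find $\nu_{ii}=1$, so the threshold
$\epsilon_0=q^{-2}$ is sharp here, in accordance with \cite{BNP}.

For $k=2$ we find $\nu_{ij}=q$ if $i\leq j\leq d_{u+1}-2$, and $\nu_{ij}=1$ if
$j=d_{u+1}-1$. So exactly one bar contains $d_u-1$, and it ends at
$d_{u+1}-2$. The interval $[d_1-1,N]$ is covered if and only if these bars are
active for all $u\geq1$ with $d_u\leq N+1$. Hence
\[
p_{d_1-1,N}=(1-1/q)^{\card\{u\geq1\,:\,d_u\leq N+1\}}\;,
\]
and Equation \eqref{eq:dimone} follows.

\section{Hausdorff dimension for the standard norm}\label{sec:standard}

Assertion (1) of Theorem \ref{theo:standard} follows from Theorem
\ref{theo:exact} and Lemma \ref{lem:compare}.

\subsection{Lower bound for almost every matrix}

Our objects depend only on the entries of $A$ modulo $R_v$. Let $\cM$ be the
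compact space of $m\times n$ matrices over $K_v/R_v$ whose rows of weight
$r_m$ are the prescribed ones. Let $dA$ be the Haar probability measure on the
remaining rows. Each $H_i$ is a locally constant function of $A\in\cM$.

\begin{prop}\label{prop:energy}
Fix $\epsilon>0$, $T\geq i_0$, $0<\alpha<\alpha'<m$ and $h>\Phi(\alpha')$. Let
\[
\Omega=\{A\in\cM:\forall\,t\geq T,\ \ \beta_t\,p_{T,t}\geq\delta_t^{-h}\}\;.
\]
Then $\dimH S_T\geq\alpha$ for almost every $A\in\Omega$.
\end{prop}

In this subsection, the implied constants may depend on the fixed parameters,
but not on $t$, $N$ or $A$. For $t\geq T$ and $1\leq a\leq m$, let
\[
Z_{t,a}=\{w\in B_t:|w_a|\geq\delta_{t+1}^{r_a}\},\qquad
\varphi_{t,a}(w)=\one_{Z_{t,a}}(w)\,\|w\|^{-\alpha}\;.
\]
The functions $\varphi_{t,a}$ are locally constant on $\bT$, and the sets
$Z_{t,a}$ cover $B_T-\{0\}$.

Let $\Gamma_{t,a}$ be the finite group of the linear maps which, for each $b$
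with $r_b<r_a$, replace $w_b$ by $w_b+c_bw_a$, where $c_b\in R_v$ and
$|c_b|\leq\delta_t^{r_b-r_a}$. The other coordinates are left fixed. This
group acts on $\bT$ preserving $\bP$. It also acts on $\cM$ by row operations,
and preserves $dA$ by Fubini's theorem.

If $i\geq t$ and $w\in B_i$, then
$|c_bw_a|<\delta_t^{r_b-r_a}\delta_i^{r_a}\leq\delta_i^{r_b}$. So the group
preserves $B_i$, and hence also $Z_{t,a}$. Consequently
\begin{equation}\label{eq:equivariance}
H_i(uA)=u\,H_i(A)\qquad(u\in\Gamma_{t,a},\ i\geq t)\;.
\end{equation}

\begin{lemm}\label{lem:average}
The average $\overline\varphi_{t,a}$ of the functions $\varphi_{t,a}\circ u$
over $u\in\Gamma_{t,a}$ vanishes outside $B_t$, and
$\overline\varphi_{t,a}\ll\delta_t^{-\Phi(\alpha')}$.
\end{lemm}

\dem It vanishes outside $Z_{t,a}$. Let $w\in Z_{t,a}$ and choose $u$
uniformly at random, so that the $c_b$ are independent. We claim that for
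every $\rho>0$,
\begin{equation}\label{eq:transversal}
\operatorname{Prob}(\|uw\|\leq\rho)\ll
\prod_{b=1}^m\min\{1,\rho\,\delta_t^{-r_b}\}\;.
\end{equation}
We may assume that $\rho\geq|w_a|$, since otherwise the probability is zero.
If $r_b\geq r_a$, then $\rho\,\delta_t^{-r_b}\geq\tau^{-r_a}$, so the $b$-th
factor is bounded from below.

Suppose that $r_b<r_a$. Two values of $c_b$ with $|w_b+c_bw_a|\leq\rho$ differ
by an element of absolute value at most $\rho/|w_a|$. By Equation
\eqref{eq:count}, there are $O(\rho\,\delta_t^{-r_a})$ such values, out of a
total comparable to $\delta_t^{r_b-r_a}$. Their proportion is
$O(\rho\,\delta_t^{-r_b})$, and the claim follows.

Choose $y_1,\dots,y_m\in[0,1]$ with $\sum y_b=\alpha'$ and
$\sum r_by_b=\Phi(\alpha')$. Since $\min\{1,X\}\leq X^{y_b}$, the product in
Equation \eqref{eq:transversal} is at most
$\rho^{\alpha'}\delta_t^{-\Phi(\alpha')}$. Multiply by $\rho^{-\alpha}$ and
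sum over $\rho\in q_v^{\bZ_{\leq0}}$ to conclude. \cqfd

\noindent{\bf Proof of Proposition \ref{prop:energy}. } For $A\in\Omega$, let
$\mu_{A,N}=\bP(\,\cdot\mid S_{T,N})$. Fix $T\leq t<N$ and $a$, and write
$\varphi=\varphi_{t,a}$.

For any $A\in\cM$, let $\zeta_A$ be the law of $\theta-\theta'$, where
$\theta$ and $\theta'$ are independent with law $\bP(\,\cdot\mid S_{t+1,N})$.
We put $\zeta_A=0$ if $S_{t+1,N}$ is empty. By Lemma \ref{lem:decouple} (2),
every coset of $B_t$ has conditional probability at most $2/\beta_t$. Hence
$\zeta_A(B_t)\leq2/\beta_t$. By Equation \eqref{eq:equivariance}, we have
$\zeta_{uA}=u_*\zeta_A$ for $u\in\Gamma_{t,a}$. The invariance of $dA$ and
Lemma \ref{lem:average} now give
\begin{equation}\label{eq:zeta}
\int_\cM\zeta_A(\varphi)\,dA=\int_\cM\zeta_A(\overline\varphi_{t,a})\,dA
\ll\beta_t^{-1}\,\delta_t^{-\Phi(\alpha')}\;.
\end{equation}

Let $A\in\Omega$. The set $S_{t+1,N}$ is $O_{t+1}$-invariant, hence so is the
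function
\[
F(\theta)=\one_{S_{t+1,N}}(\theta)
\int_{S_{t+1,N}}\varphi(\theta-\theta')\,d\bP(\theta')\;.
\]
Its integral is $p_{t+1,N}^2\,\zeta_A(\varphi)$. By Equation
\eqref{eq:harris} and Lemma \ref{lem:decouple} (1),
\[
\iint\varphi(\theta-\theta')\,d\mu_{A,N}\,d\mu_{A,N}
\leq\frac{\int_{S_{T,t}}F\,d\bP}{p_{T,t}^2\;p_{t+1,N}^2}
\leq\frac{2\,\zeta_A(\varphi)}{p_{T,t}}
\leq2\,\beta_t\,\delta_t^h\,\zeta_A(\varphi)\;.
\]
Let $\mathcal E_N(A)$ be the sum of the left hand side over $T\leq t<N$ and
$1\leq a\leq m$. By Equation \eqref{eq:zeta},
\[
\int_\Omega\mathcal E_N(A)\,dA\ll\sum_{t\geq T}\delta_t^{\,h-\Phi(\alpha')}
<\infty\;,
\]
uniformly in $N$. By Fatou's lemma, for almost every $A\in\Omega$, the
sequence $(\mathcal E_N(A))_N$ has a bounded subsequence.

Let $\mu$ be a weak-star limit point of $\mu_{A,N}$ along this subsequence. It
is a probability measure on $S_T$, without atoms by Equation
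\eqref{eq:frostman}. Since each $\varphi_{t,a}$ is continuous and nonnegative,
\[
\sum_{t\geq T}\sum_{a=1}^m\iint\varphi_{t,a}(\theta-\theta')\,d\mu\,d\mu
<\infty\;.
\]
Pairs with $\theta-\theta'\notin B_T$ are at distance bounded from below. So
$\mu$ has finite $\alpha$-energy for the standard distance, and the energy
criterion \cite[Chap.~4]{Falconer14} gives $\dimH S_T\geq\alpha$. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:standard} (2). } Discard the null
sets of Proposition \ref{prop:energy} for all $\epsilon\in\tau^\bZ$, all $T$
and all rational $\alpha,\alpha',h$. Let $A$ be a remaining matrix and let
$\epsilon\in\tau^\bZ$ be admissible. We may assume that
$\gamma_A(\epsilon)<|\br|$. Take rational numbers $0<\alpha<\alpha'<m$ and $h$
with $\Phi(\alpha')<h<|\br|-\gamma_A(\epsilon)$.

By Equation \eqref{eq:liminf}, and because $p_{T,t}$ is nondecreasing in $T$,
the matrix $A$ lies in $\Omega$ for $T$ large enough. Hence
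$\dimH\Bad_A(\epsilon)\geq\alpha$. Now let $\alpha$ tend to
$\Phi^{-1}(|\br|-\gamma_A(\epsilon))$. \cqfd

\subsection{An exceptional matrix}

We prove Theorem \ref{theo:standard} (3). Let $\xi\in\bF_2((Z^{-1}))$ have all
its partial quotients of degree $1$, and let $A=\operatorname{diag}(\xi,\xi)$.
Take $\br=\bs=(2,3)$, so that $L=6$, and $\epsilon=2^{-5/6}\leq\epsilon_0$.

The element $\xi_l=Q_{l-1}\xi-P_{l-1}$ has absolute value $2^{-l}$. Every
$\theta\in\bT$ is thus uniquely of the form
$(\sum_{l\geq1}y_l\xi_l,\sum_{l\geq1}z_l\xi_l)$ with digits in $\bF_2$.
Multiplication by $\xi$ maps the polynomials of degree less than $l$ onto the
span of $\xi_1,\dots,\xi_l$ in $K_v/R_v$. So $H_i$ is defined by
\[
y_l=0\ \text{ for }\ \lfloor i/3\rfloor+1<l\leq\lfloor(i+5)/3\rfloor,\qquad
z_l=0\ \text{ for }\ \lfloor i/2\rfloor+1<l\leq\lfloor(i+5)/2\rfloor\;.
\]
Avoiding $H_0,H_2,H_3,H_4$ means that
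\[
z_2\neq0,\qquad(y_2,z_3)\neq0,\qquad(z_3,z_4)\neq0,\qquad(y_3,z_4)\neq0\;,
\]
and this implies avoiding $H_1$ and $H_5$. These conditions define a set $D$
of blocks $(y_2,y_3;z_2,z_3,z_4)$. Its fibres over the four values of
$(y_2,y_3)$ have $3$, $2$, $2$ and $1$ elements, so $D$ contains $8$ of the
$32$ blocks.

Replacing $i$ by $i+6$ shifts $y$ by two digits and $z$ by three digits. Hence
$p_{0,6\ell-1}=4^{-\ell}$ and $\gamma_A(\epsilon)=2$, so that
$\Phi^{-1}(|\br|-\gamma_A(\epsilon))=4/3$. Moreover, if $6$ divides $T$, then
$S_T$ is a finite union of bilipschitz copies of the carpet $D^{\bZ_{\geq1}}$.

We bound the dimension of this carpet by McMullen's argument \cite{McMullen}.
Let $W=3^{2/3}+2\cdot2^{2/3}+1$. Give a block lying in a fibre of size $w$ the
mass $w^{-1/3}/W$, and take the product measure. A ball of radius comparable
to $2^{-6l}$ is obtained by fixing the $y$-parts of the first $3l$ blocks and
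the $z$-parts of the first $2l$ blocks. Its mass is
\[
W^{-3l}\exp\big(2l\,(a_{3l}-a_{2l})\big)\;,
\]
where $a_N$ is the mean of $\ln w$ over the first $N$ blocks of its centre.
The sequence $(a_N)$ is bounded, so $\limsup_l(a_{3l}-a_{2l})\geq0$. The lower
local dimension is therefore at most $\log_4W$ at every point of the carpet.
As $W<6.26<4^{4/3}$, we get
\[
\dimH\Bad_A(\epsilon)\leq\log_4W<4/3\;.
\]
\cqfd

\section{Bounds in terms of the escape of mass}\label{sec:escape}

So far, the $R_v$-module structure of $\bT$ has not been related to the
lengths of the bars. The next lemma does this. For an integer $c\geq0$, let
$\varrho(c)=\card\{f\in R_v:|f|\leq\tau^c\}$, which tends to infinity with
$c$.

\begin{lemm}\label{lem:module}
\begin{enumerate}[label=(\arabic*)]
\item If $\lambda_i<\tau^{-c}\min\{1,\epsilon\}$, then
$\sigma_{ii}\geq\varrho(c)$.
\item If $i\geq c$ and $\nu_{i-c,\,j+c}>1$, then $\nu_{ij}\geq\varrho(c)$.
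\end{enumerate}
\end{lemm}

\dem Let $f\in R_v$ with $|f|\leq\tau^c$. Multiplication by $f$ increases
$\|\cdot\|_\bs$ and $\idist{\cdot}_\br$ by a factor at most $\tau^c$. If $\bx$
realises $\lambda_i$ in (1), then every $f\bx$ is counted by $\sigma_{ii}$.

For (2), let $e$ be a nonzero linear form vanishing on $B_{i-c}+O_{j+c}$. The
forms $\theta\mapsto e(f\theta)$ vanish on $B_i+O_j$. They are pairwise
distinct, because $f\,\bT=\bT$ for $f\neq0$. \cqfd

\subsection{Lower bound on the dimension}\label{subsec:lower}

Consider the system of bars indexed by $l\geq1$, with
$l^-=\min\{i:q^l\leq\beta_i\}$ and $l^+=\max\{j:\omega_j<q^l\}$, where
$l^+=-1$ if there is no such $j$. Its rank function is $(\nu^*_{ij})$. Thus
$p^*_{T,N}$ is the probability that, in a random sequence $(\theta_l)$ of
elements of $\bF_q$, none of the words
\[
(\theta_l)_{\omega_i<q^l\leq\beta_i}\qquad(T\leq i\leq N)
\]
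is identically zero. For $i\geq i_0$, this is a periodic condition of finite
type. In the setting of Section \ref{subsec:dimone} with $k\geq2$, it forbids
$k-1$ consecutive zeros, and $q^{1-\gamma^*(q^{-k})}$ is the positive root of
$X^{k-1}=(q-1)(X^{k-2}+\dots+1)$.

We have $\sigma_{ij}\geq1$, and $\nu_{ij}\geq1$ by Equation \eqref{eq:index}.
So $\nu_{ij}\geq\nu^*_{ij}$, and Proposition \ref{prop:renewal} (2) gives
\begin{equation}\label{eq:model}
p_{T,N}\geq p^*_{T,N}\;.
\end{equation}

\begin{prop}\label{prop:blocks}
Let $\epsilon$ be admissible, let $T$ be large and let $M\geq1$. Assume that
each block $[T+lM,\,T+(l+1)M-1]$, for $l\geq0$, is covered with probability at
least $p>0$. Then
\[
\gamma_A(\epsilon)\leq(1-\eta_A)\,\frac{-\log_\tau p}{M}\;.
\]
\end{prop}

\dem Let $Y>M$. By Lemma \ref{lem:module} (1) and Equation \eqref{eq:ratio},
there is $c\geq0$ such that $\nu_{ii}\geq Y$ whenever $i\geq i_0$ and
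$\lambda_i\leq\tau^{-c}$. Call a block {\it deep} if
$\lambda_i\leq\tau^{-c}$ at all its points. A deep block is covered with
probability at least $1-M/Y$.

On any other block, we have $\lambda_i>\tau^{-c-M}$ throughout. These other
blocks therefore have upper density at most $1-\eta_A$. Equation
\eqref{eq:harris} gives
\[
M\,\gamma_A(\epsilon)\leq-(1-\eta_A)\log_\tau p-\log_\tau(1-M/Y)\;,
\]
and we let $Y\to\infty$. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:escape} (1). } Let $M$ be a multiple
of $L$. By Equation \eqref{eq:model} and the periodicity of $\nu^*$,
Proposition \ref{prop:blocks} applies with $p=p^*_{T,T+M-1}$. Let
$M\to\infty$. \cqfd

The next proof uses block Hankel matrices, as do \cite{BNP} and \cite{LV}. A
similar inductive choice of coefficients appears in \cite{LV}.

\medskip
\noindent{\bf Proof of Theorem \ref{theo:escape} (2). } Use as coordinates on
$\bT$ the coefficients of $Z^{-l}$ in $\theta_a$, for $l\geq1$, and list the
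pairs $(a,l)$ by nondecreasing $l/r_a$. Use as a basis of $R_v^n$ the vectors
with $Z^{l'}$ in position $b$ and zeros elsewhere, for $l'\geq0$, and list the
pairs $(b,l')$ by nondecreasing $l'/s_b$.

In the resulting infinite matrix of $\bx\mapsto A\bx$, the entry in row
$(a,l)$ and column $(b,l')$ is the coefficient of $Z^{-l-l'}$ in $A_{ab}$. By
Equation \eqref{eq:index}, $\nu_{ij}$ is the order of the cokernel of the
upper left corner with $\log_q\beta_i$ rows and $\log_q\omega_j$ columns. If
all leading principal minors are nonzero, then every such corner has full
rank, and $\nu_{ij}=\nu^*_{ij}$ for all $i$, $j$ and $\epsilon$.

We construct such an $A$ by induction. The coefficient in position $(N,N)$
occurs nowhere else in the $N\times N$ corner. Indeed, every other entry of
this corner that comes from the same $A_{ab}$ has a smaller value of $l+l'$.
Assume that the $(N-1)\times(N-1)$ corner has been chosen and is invertible.
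Fix arbitrarily the other new coefficients of the $N\times N$ corner. Its
determinant is then a nonconstant affine function of the last coefficient,
which we choose so that the determinant is nonzero. \cqfd

\subsection{Upper bound on the dimension}

\noindent{\bf Proof of Theorem \ref{theo:escape} (3). } We write
$\Theta=\Theta(\epsilon)$, and we may assume that $\epsilon=\tau^{-k}$ with
$k\to\infty$.

We first bound $\gamma_A(\epsilon)$ from above. In the system of bars of
Section \ref{subsec:lower}, a large integer $i$ is uncovered with probability
$\omega_i/\beta_i\ll\Theta$. Both $i-1$ and $i$ are uncovered with probability
at least $\omega_{i-1}/\beta_i$. Splitting according to the first uncovered
point, we get
\[
1-p^*_{T,T+ML-1}\leq\frac{\omega_T}{\beta_T}
+\sum_{i=T+1}^{T+ML-1}\frac{\omega_i-\omega_{i-1}}{\beta_i}
\leq(M+O(1))\,\Theta\;.
\]
Apply Proposition \ref{prop:blocks} to blocks of length $ML$. Letting first
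$\epsilon\to0$ and then $M\to\infty$, we obtain
$\limsup_{\epsilon\to0}\gamma_A(\epsilon)\ln q_v/\Theta\leq1-\eta_A$.

\medskip
For the reverse inequality, fix an integer $c\geq0$ and assume that
$k\geq2c+L$. Let $U$ be the set of multiples $u$ of $L$ such that
$\lambda_u>\tau^{-c}$, with a finite number of them (depending on $k$) removed
so that all indices below are large. Put
\[
\kappa_c=\limsup_{N\to\infty}\frac LN\card(U\cap[0,N])\;,
\]
so that $\sup_c\kappa_c=1-\eta_A$. We may assume that $\kappa_c>0$. For
$u\in U$, the definition of $\lambda_u$ gives
\begin{equation}\label{eq:separated}
\idist{A\bx}_\br>\tau^{-u-c}\quad\text{for all }\bx\in R_v^n
\text{ with }0<\|\bx\|_\bs\leq\tau^{u-c}\;.
\end{equation}
Let $I_u=[u-c-L+1,\,u-c]$ and
\[
W_u=\bigcup_{i\in I_u}\ \bigcup_{\|\bx\|_\bs=\tau^i}(A\bx+B_i)\
\subset\ \bigcup_{i\in I_u}H_i\;.
\]

\noindent{\bf Claim 1. } {\it For $u'<u$ in $U$, we have $\bP(W_u)=\Theta$ and
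$\bP(W_{u'}\cap W_u)\ll_c\Theta^2$.}

\medskip
The balls making up $W_u$ have radius at most $\tau^{-u-c}$. They are disjoint
by Equation \eqref{eq:separated}, which gives the first assertion.

Let $C=A\bx'+B_{i'}$ be one of the balls of $W_{u'}$. A ball $A\bx+B_i$ of
$W_u$ that meets $C$ has its centre in $C$, and $\bx\neq\bx'$. If there is
such a ball, then $C$ has radius greater than $\tau^{-u-c}$ by Equation
\eqref{eq:separated}. So $C$ contains the open balls of radius $\tau^{-u-c}$
about all these centres, and these balls are disjoint. In each of them, the
concentric ball of $W_u$ occupies a proportion $O_c(\epsilon^{|\br|})$. Hence
$\bP(C\cap W_u)\ll_c\Theta\,\bP(C)$, and we sum over $C$.

\medskip
\noindent{\bf Claim 2. } {\it If $k$ is large in terms of $c$, and if
$u\in U$, then no bar contains both $u-2k$ and $u+k$.}

\medskip
By Equation \eqref{eq:separated}, we have $\sigma_{u+c-k,\,u-c}=1$. Equation
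\eqref{eq:ratio} then gives $\nu_{u+c-k,\,u-c}\ll\tau^{2c|\br|}$. Choose $c'$,
depending only on $c$, such that $\varrho(c')$ exceeds this bound. By Lemma
\ref{lem:module} (2), we have $\nu_{u+c-k-c',\,u-c+c'}=1$. The claim follows
as soon as $k\geq c'$.

\medskip
Now split $U$, in increasing order, into groups of $k^2$ elements separated by
gaps of $5k$ elements. To a group $G$, attach the index set
$I_G=\bigcup_{u\in G}I_u$. Let $u$ be the $2k$-th element of a gap. The index
sets of the earlier groups lie below $u-2k$, and those of the later groups lie
above $u+k$. By Claim 2, no bar meets two of the sets $I_G$. The events
``$I_G$ is covered'' are therefore independent.

By Claim 1 and the Bonferroni inequality, each of these events fails with
probability at least
\[
\bP\Big(\bigcup_{u\in G}W_u\Big)\geq k^2\Theta-O_c(k^4\Theta^2)
=(1-o(1))\,k^2\Theta\;,
\]
since $k^2\Theta\to0$. Consequently
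\[
-\ln p_{T,N}\geq(1-o(1))\,k^2\Theta\,
\Big(\frac{\card(U\cap[0,N])}{k^2+5k}-C'\Big)\;,
\]
where $C'$ does not depend on $N$. Dividing by $N\ln\tau=(N/L)\ln q_v$, we get
$\gamma_A(\epsilon)\ln q_v\geq(1-o(1))\,\kappa_c\,\Theta$. Let $k\to\infty$,
and then take the supremum over $c$. \cqfd

\noindent{\bf Proof of Corollary \ref{coro:main}. } (1) If $\epsilon$ is not
admissible, then $\Bad_A(\epsilon)$ is countable. If it is admissible, apply
Proposition \ref{prop:blocks} with $M=1$ and $p=1-1/q$. As $\eta_A=1$, we get
$\gamma_A(\epsilon)=0$. The dimension is then $m$ by Theorem
\ref{theo:standard} (1).

(2) The two-sided bound follows from Theorem \ref{theo:standard} (1), Theorem
\ref{theo:escape} (3) and $\Theta(\epsilon)\asymp\epsilon^{|\br|}$. Since
$\Bad_A(\epsilon)$ decreases as $\epsilon$ increases, its dimension is less
than $m$ for every $\epsilon>0$. \cqfd

\end{document}
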